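\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}

\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fp}{\mathfrak p}\newcommand{\fl}{\mathfrak l}
\newcommand{\dO}{\mathcal O}\newcommand{\dB}{\mathcal B}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}\newtheorem{ex}[thm]{Example}
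\numberwithin{equation}{section}

\begin{document}

\title{Abelian varieties with isomorphic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- By a theorem of Faltings, an abelian variety over a number
field is determined up to isogeny by its reductions. We show that the analogous statement for
isomorphism is false: arbitrarily many abelian varieties over $\bQ$, no two of them isomorphic
over $\bC$, can have isomorphic reductions at every good prime, together with isomorphic Tate
modules and Mordell--Weil groups. For varieties isogenous to powers of a simple abelian variety
$C$, the reductions always determine the geometric isomorphism class if and only if $C$ has
complex multiplication. For simple surfaces the only exceptions have quaternionic multiplication.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

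\section{Introduction}

\subsection{}
Let $K\subseteq\Qb$ be a number field and $A$ an abelian variety over $K$. If $\fp$ is a prime
of good reduction, we write $A_\fp$ for the reduction of $A$, an abelian variety over the residue
field $k_\fp$. Faltings proved that $A$ and $B$ are isogenous over $K$ as soon as $A_\fp$ and
$B_\fp$ are isogenous for all but finitely many $\fp$ (cf.~\cite{Fa}~\S5). This paper is about
the integral form of that statement. We call $A$ and $B$ \emph{residually isomorphic} if
\[
A_\fp\simeq B_\fp\quad\text{over }k_\fp
\]
for all but finitely many $\fp$. This property is preserved by finite extensions of $K$. The
question is whether residually isomorphic abelian varieties are isomorphic, at least over $\Qb$.

If the isomorphisms respect given polarizations of $A$ and $B$, the answer is yes, because two
points of a moduli scheme which agree modulo infinitely many primes are equal. Without
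polarizations there is no moduli scheme, and the question becomes one about lattices in a
Galois representation.

\subsection{}
Faltings' theorem has been refined in several ways within the isogeny category. Khare and Larsen
allow isogenies over $\overline k_\fp$ (cf.~\cite{KL}), and the local--global principle for
quadratic twists is studied in \cite{Fi} and \cite{ACF}.

The results on isomorphism classes that are closest to ours concern Tate modules. Say that $A$
and $B$ lie in the same \emph{genus} if for every prime $\ell$ there is a $K$-isogeny $A\to B$
of degree prime to $\ell$. Such varieties have isomorphic $\ell$-adic Tate modules for all
$\ell$. Over every finite extension of $K$ they also have isomorphic Mordell--Weil, Selmer and
Tate--Shafarevich groups, as one checks one prime at a time. Zarhin showed that the Tate modules
do not determine an abelian variety (cf.~\cite{Za1}, \cite{Za2}). Bell constructed two
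non-isomorphic abelian varieties over $\bQ$ with the same Tate modules, Mordell--Weil groups and
Selmer groups (cf.~\cite{Be}).

The reduction $A_\fp$ carries more information than the action of Frobenius on the Tate modules,
since it also records an ideal class. In particular, reductions can tell apart members of one
genus. We have not found in the literature a treatment of the question whether they always
determine $A$, even for surfaces.

\subsection{}
Our main result, whose proof is completed in Section~\S\ref{sec:proofmain}, answers the question
and locates the boundary.

\begin{thm}\label{thm:main}
Let $C$ be a simple abelian variety over $\Qb$. The following are equivalent.
\begin{enumerate}
\item[(a)] $C$ has complex multiplication.
\item[(b)] If $A$ and $B$ are residually isomorphic abelian varieties over a number field, and
$A_{\Qb}$ is isogenous to a power of $C$, then $A_{\Qb}\simeq B_{\Qb}$.
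\end{enumerate}
\end{thm}

When (b) fails, it fails without bound in a single geometric isogeny class.

\begin{thm}\label{thm:families}
Let $C$ be a simple abelian variety over $\Qb$ without complex multiplication. Set
\[
D=\End(C)\otimes\bQ,\qquad n=\dim_D \mathrm H_1(C(\bC),\bQ).
\]
For every $r$ there are a number field $K$ and abelian varieties $A_1,\dots,A_r$ over $K$,
isogenous to $C^n$ over $\Qb$, with the following properties.
\begin{enumerate}
\item[(i)] No two of the $A_i$ are isomorphic over $\Qb$.
\item[(ii)] The $A_i$ lie in the same genus.
\item[(iii)] The $A_i$ are residually isomorphic.
\end{enumerate}
If the center of $D$ is $\bQ$, we can moreover arrange that the $A_i$ have isomorphic reductions
at every prime of good reduction of every finite extension of $K$.
\end{thm}

A simple abelian surface with quaternionic multiplication has $n=1$ and has potentially good
reduction everywhere. So there are arbitrarily many geometrically simple abelian surfaces over a
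number field, pairwise non-isomorphic over $\bC$, whose reductions are good and isomorphic at
\emph{every} prime.

The field $K$ in Theorem~\ref{thm:families} grows with $r$. At the price of a larger dimension
one can stay over $\bQ$.

\begin{thm}\label{thm:overQ}
For every $r$ there are $r$ abelian varieties over $\bQ$, pairwise non-isomorphic over $\Qb$,
which lie in the same genus and have isomorphic reductions over $\bF_p$ at every prime $p$ of
good reduction. For $r\le3$ they can be taken of dimension at most $48$.
\end{thm}

\subsection{}
In the opposite direction we prove the following.

\begin{thm}\label{thm:rigid}
Let $A$ and $B$ be residually isomorphic abelian varieties of dimension $g$ over $K$.
\begin{enumerate}
\item If $A_{\Qb}$ has complex multiplication, then $A_{\Qb}\simeq B_{\Qb}$.
\item If $\End(A)\otimes\bQ=\End(A_{\Qb})\otimes\bQ$ is a totally real field of degree $g$, then
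$A\simeq B$ over $K$.
\item If the image of $\Gal(\Qb/K)$ is open in $\GSp(V_\ell(A))$ for every $\ell$, then
$A\simeq B$ over $K$.
\end{enumerate}
\end{thm}

By a theorem of Serre, the hypothesis of (3) holds if $\End(A_{\Qb})=\bZ$ and $g$ is odd or
equal to $2$ or $6$ (cf.~\cite{Se2}). The endomorphism algebra of a simple abelian surface over
$\Qb$ is $\bQ$, a real quadratic field, a quartic CM field, or an indefinite quaternion algebra
over $\bQ$. Theorems~\ref{thm:families} and~\ref{thm:rigid} therefore give the following.

\begin{cor}
Consider the $\Qb$-isogeny class of a simple abelian variety of dimension at most $2$. Residual
isomorphism implies isomorphism over $\Qb$ throughout this class if and only if its endomorphism
algebra is commutative.
\end{cor}

We do not know whether a commutative endomorphism algebra suffices in every dimension. Outside
the cases of Theorem~\ref{thm:rigid} this is left open.

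\subsection{}
The examples are quotients $X/gH$. Here $X$ is a power of $C$, the finite subgroup $H$ is fixed,
and $g$ is a unit in a finite quotient of $\End(X)$. In characteristic zero the stabilizer of $H$
consists of scalars, so the class of $\det(g)$ modulo suitable powers is an invariant of $X/gH$.
Every reduction of $C$ has an endomorphism that $C$ lacks. We choose $H$ so that any such
endomorphism enlarges the stabilizer to a group in which all determinants occur. Strong
approximation then produces the isomorphism over $k_\fp$.

The use of determinants and strong approximation to classify the lattices in a genus goes back to
Eichler and Jacobinski (cf.~\cite{Ja}). For elliptic curves, the enlargement of the stabilizer
reflects the known fact that an abelian variety isogenous to a power of a CM elliptic curve, or of
an ordinary elliptic curve over a finite field, is a product (cf.~\cite{SM}, \cite{JKP}).

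Section~\S\ref{sec:taut} contains the linear algebra and Section~\S\ref{sec:quotients} applies it
to abelian varieties. The examples are constructed in Section~\S\ref{sec:construction}.
Theorem~\ref{thm:rigid} is proved in Section~\S\ref{sec:rigid}, independently of the earlier
sections.

\section{Remarks on taut subspaces}\label{sec:taut}

\subsection{Definition and two examples}
Let $W$ and $V$ be finite dimensional vector spaces over $\bF_\ell$. An endomorphism of $W$ or of
$V$ acts on $W\otimes V$ through the corresponding factor. If $H\subseteq W\otimes V$ is a
subspace and $\varphi\in W^\ast$, we denote by
\[
\varphi_H:H\to V
\]
the restriction of $\varphi\otimes1$.

\begin{defi}
A subspace $H\subseteq W\otimes V$ is \emph{taut} if the following holds.
\begin{enumerate}
\item[(T1)] Every $a\in\End(W)$ with $aH\subseteq H$ is a scalar.
\item[(T2)] $H$ contains no non-zero tensor of the form $w\otimes v$.
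\item[(T3)] For every non-scalar $\lambda\in\End(V)$ there are linearly independent
$\varphi,\psi\in W^\ast$ with $\psi_H=\lambda\circ\varphi_H$.
\end{enumerate}
\end{defi}

If $H$ is taut, then so is $gH$ for every $g\in\GL(W)$.

\begin{lem}\label{lem:line}
Suppose that $\dim W=\dim V\ge2$, and let $\xi\in W\otimes V=\Hom(W^\ast,V)$ be an isomorphism.
Then the line $H=\bF_\ell\,\xi$ is taut.
\end{lem}

\begin{proof}
If $a\xi=c\xi$ with $c\in\bF_\ell$, then $a=c$ because $\xi$ is invertible. This is (T1), and
(T2) holds because $\xi$ has rank at least $2$. If $\lambda$ is not a scalar, there is $v\in V$
such that $v$ and $\lambda v$ are independent. Then $\varphi=\xi^{-1}(v)$ and
$\psi=\xi^{-1}(\lambda v)$ satisfy (T3).
\end{proof}

\begin{lem}\label{lem:adjoint}
Suppose that $\dim V=2$, and let $W$ be the dual of the space $\mathfrak{sl}(V)$ of endomorphisms
of trace zero. For $v\in V$ define $h_v\in W\otimes V=\Hom(\mathfrak{sl}(V),V)$ by $h_v(x)=xv$.
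\begin{enumerate}
\item The plane $H=\{h_v\ ;\ v\in V\}$ is taut.
\item For every $\sigma\in\GL(V)$ there is $g_\sigma\in\GL(W)$ with $\sigma H=g_\sigma H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $v\ne0$ the map $h_v$ is surjective. This gives (T2), and shows that $v\mapsto h_v$ is
injective.

Let $b$ be the transpose of an endomorphism of $W$ preserving $H$. Then $h_v\circ b=h_{uv}$ for
some $u\in\End(V)$, that is, $b(x)=xu$. Hence $\tr(xu)=0$ for all $x$ of trace zero. So $u$ is a
scalar, which proves (T1).

Let $\lambda$ be non-scalar. The $x\in\End(V)$ with $\tr(x)=\tr(\lambda x)=0$ form a plane. If
such an $x\neq0$ satisfies $\lambda x\in\bF_\ell\,x$, then its image is an eigenline of $\lambda$.
There are at most two eigenlines, and the endomorphisms of trace zero with image in a given line
form a line. A plane is not the union of two lines, so we find $x$ such that $x$ and $\lambda x$
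are independent elements of $\mathfrak{sl}(V)=W^\ast$. They satisfy (T3).

(2) We have $\sigma(h_v(x))=h_{\sigma v}(\sigma x\sigma^{-1})$. Thus we may take for $g_\sigma$
the transpose of $x\mapsto\sigma x\sigma^{-1}$.
\end{proof}

\subsection{Determinants of stabilizers}
The next two lemmas correspond to characteristic zero and to positive characteristic respectively.

\begin{lem}\label{lem:small}
Let $H\subseteq W\otimes V$ be taut and $k\ge1$. Then $H^{\oplus k}\subseteq W^{\oplus k}\otimes V$
satisfies {\rm(T2)}. If $g\in\GL(W^{\oplus k})$ preserves $H^{\oplus k}$, then $\det(g)$ is a
$(\dim W)$-th power in $\bF_\ell^\times$.
\end{lem}

\begin{proof}
The components of a tensor $w\otimes v$ are again of this form, whence the first claim. Each of
the $k^2$ blocks of $g$ preserves $H$, so it is a scalar by (T1). If $g_0\in\GL_k(\bF_\ell)$ is
the matrix of these scalars, then $\det(g)=\det(g_0)^{\dim W}$.
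\end{proof}

For a commutative subalgebra $\Lambda\subseteq\End(V)$, the group $\GL(W\otimes\Lambda)$ of
$\Lambda$-linear automorphisms acts on $W\otimes V=(W\otimes\Lambda)\otimes_\Lambda V$.

\begin{lem}\label{lem:large}
Let $H\subseteq W\otimes V$ be taut, and let $\Lambda\subseteq\End(V)$ be a commutative subalgebra
of dimension at least $2$. For every $g\in\GL(W)$ there is $\gamma\in\SL(W\otimes\Lambda)$ with
$\gamma H=gH$.
\end{lem}

\begin{proof}
Pick a non-scalar $\lambda\in\Lambda$ and take $\varphi,\psi$ as in (T3). Let $w_1,w_2,\dots$ be
a basis of $W$ whose dual basis begins with $\varphi,\psi$. Every element of $H$ has the form
\[
h=\sum_i w_i\otimes v_i\qquad\text{with }v_2=\lambda v_1.
\]
Let $\tau\in\SL(W\otimes\Lambda)$ send $w_1$ to $w_1-\lambda w_2$ and fix the other $w_i$. Then
$\tau h=\sum_{i\ne2}w_i\otimes v_i$. Let $\delta\in\GL(W)$ multiply $w_2$ by $\det(g)^{-1}$ and
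fix the other $w_i$. It fixes $\tau h$. Hence $\gamma=g\tau^{-1}\delta\tau$ has determinant $1$
and agrees with $g$ on $H$.
\end{proof}

\section{Quotients of a power of a simple abelian variety}\label{sec:quotients}

We rely on two classical results. The first is due to Tate for finite fields and to Faltings for
number fields (cf.~\cite{Ta}, \cite{Fa}~\S5).

\begin{thm}[Tate, Faltings]\label{thm:tate}
Let $Y$ be an abelian variety over a finite field or a number field $k$, and let $\ell$ be a prime
different from the characteristic. Then $V_\ell(Y)$ is a semisimple Galois module, and
\[
\End(Y)\otimes\bZ_\ell=\End_{\Gal(\overline k/k)}(T_\ell(Y)).
\]
\end{thm}

The second is strong approximation (cf.~\cite{PR}, Theorem~7.12). We say that a semisimple
$\bQ$-algebra satisfies the \emph{Eichler condition} if none of its simple factors is a totally
definite quaternion algebra.

\begin{thm}[Eichler, Kneser]\label{thm:approx}
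Let $R$ be an order in a semisimple $\bQ$-algebra satisfying the Eichler condition, and let
$N\ge1$. The group of units of $R$ of reduced norm $1$ is dense in the group of units of
$\prod_{\ell\mid N}R\otimes\bZ_\ell$ of reduced norm $1$.
\end{thm}

\subsection{Split primes}\label{sec:setup}
Let $C$, $D$ and $n$ be as in Theorem~\ref{thm:families}. Denote by $Z$ the center of $D$, write
$[D:Z]=d^2$, and set
\[
s=nd.
\]
Since $2\dim C=nd^2[Z:\bQ]$ and $C$ has no complex multiplication, we have $s\ge2$. After an
isogeny we may assume that $\End(C)$ is a maximal order.

Fix $m\ge1$ such that $\dB=\mathrm M_m(D)$ satisfies the Eichler condition. Let $X$ be a model of
$C^m$ over a number field $K$ over which all its endomorphisms are defined. Then $\dO=\End(X)$ is
a maximal order of $\dB$, with center the ring of integers $\dO_Z$.

We call a prime $\fl$ of $Z$ \emph{split} if the prime number $\ell$ below it splits completely
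in $Z$ and does not divide the discriminant of $\dO$. In this case the completion $\dO_\fl$ is a
matrix ring over $\bZ_\ell$. The $\fl$-component of the Tate module can thus be written as
\begin{equation}\label{eq:morita}
T_\fl(X)=\widetilde W_\fl\otimes_{\bZ_\ell}\widetilde V_\fl,\qquad
\dO_\fl=\End(\widetilde W_\fl),
\end{equation}
with free $\bZ_\ell$-modules $\widetilde W_\fl$ and $\widetilde V_\fl$. The first has rank $md$,
and $T_\fl(X)$ has rank $mnd^2$. Reducing modulo $\ell$ we obtain
\[
X[\fl]=W_\fl\otimes V_\fl,\qquad \dO/\fl\dO=\End(W_\fl),\qquad
\dim W_\fl=md,\qquad\dim V_\fl=s.
\]
The determinant of $\beta\in\dO$ on $W_\fl$ is its reduced norm modulo $\fl$.

For the rest of the section we fix a finite set $\Sigma$ of split primes with distinct residue
characteristics, and we let $N$ be the product of these characteristics. We consider subgroups
\[
H=\bigoplus_{\fl\in\Sigma}H_\fl,\qquad H_\fl\subseteq W_\fl\otimes V_\fl,
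\]
which are permuted by the group $G=\prod_{\fl\in\Sigma}\GL(W_\fl)$. If $H$ is defined over $K$,
then so is $gH$ for all $g\in G$, because the Galois action commutes with $\dO$.

\subsection{Isomorphisms in characteristic zero}

\begin{prop}\label{prop:charzero}
Let $H$ and $H'$ be subgroups as above.
\begin{enumerate}
\item Suppose that all $H_\fl$ and $H'_\fl$ satisfy {\rm(T2)}. If $X/H\simeq X/H'$ over $\Qb$,
then $H'=\beta H$ for some $\beta\in\dO^\times$.
\item If $H$ is defined over $K$ and $g\in G$, then $X/H$ and $X/gH$ lie in the same genus.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We view the Tate modules of $X/H$ and $X/H'$ as lattices in the rational Tate modules of $X$.
They differ from those of $X$ only in the components at $\fl\in\Sigma$. An isomorphism is given by
an element $\beta\in\dB^\times$ which carries the lattices of $X/H$ to those of $X/H'$. Let
$\fl\in\Sigma$. We claim that
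\begin{equation}\label{eq:recover}
\widetilde W_\fl=\{w\in\widetilde W_\fl\otimes\bQ_\ell\ ;\
w\otimes\widetilde V_\fl\subseteq T_\fl(X/H)\}.
\end{equation}
Indeed, $T_\fl(X/H)$ is the preimage of $H_\fl$ in $\ell^{-1}T_\fl(X)$. So an element $w$ of the
right hand side lies in $\ell^{-1}\widetilde W_\fl$, and its class $\bar w\in W_\fl$ satisfies
$\bar w\otimes V_\fl\subseteq H_\fl$. By (T2) we have $\bar w=0$.

The same formula holds for $H'$. Hence $\beta\widetilde W_\fl=\widetilde W_\fl$, and
$\beta T_\fl(X)=T_\fl(X)$ by \eqref{eq:morita}. Thus $\beta$ maps every Tate module of $X$ onto
itself. It follows that $\beta\in\dO^\times$, and then $\beta H=H'$.

(2) Let $q$ be a prime number. By the Chinese remainder theorem there is $\alpha\in\dO$ which is
a unit in $\dO\otimes\bZ_q$ and is congruent to $g_\fl$ modulo $\fl$ for all $\fl\in\Sigma$. This
is an isogeny of degree prime to $q$ which maps $H$ isomorphically onto $gH$. It induces an
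isogeny $X/H\to X/gH$ of the same degree.
\end{proof}

\subsection{Isomorphisms over the residue fields}
Let $\fp$ be a prime of $K$, of residue characteristic $p$, at which $X$ has good reduction. We
fix a place of $\Qb$ above $\fp$ and use it to identify the torsion points of order prime to $p$
of $X$ and $X_\fp$.

\begin{lem}\label{lem:extra}
There is a commutative \'etale $Z$-algebra $L\subseteq\End(X_\fp)\otimes\bQ$ commuting with $\dB$
such that the order $S=L\cap\End(X_\fp)$ has the following properties.
\begin{enumerate}
\item For every $\fl\in\Sigma$ not dividing $p$, the ring $S/\fl S$ is a subalgebra of
$\End(V_\fl)$ of dimension at least $2$.
\item Every element of $\prod_{\fl\in\Sigma}\SL(W_\fl\otimes S/\fl S)$ is the image of a unit of
$\dO\otimes_{\dO_Z}S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the centralizer of $\dB$ in $\End(X_\fp)\otimes\bQ$. It is a semisimple $Z$-algebra.
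Take any split prime $\fl$ not dividing $p$. By Theorem~\ref{thm:tate}, the completion of $R$ at
$\fl$ is the centralizer of Frobenius in $\End(\widetilde V_\fl)\otimes\bQ_\ell$. As $s\ge2$, this
centralizer has dimension at least $2$. Thus $R\ne Z$, and $R$ contains a commutative \'etale
$Z$-algebra $L$ with $[L:Z]\ge2$.

(1) The group $\End(X_\fp)/S$ is torsion free, and an endomorphism which kills $X_\fp[\ell]$ is
divisible by $\ell$. So $S/\ell S$ acts faithfully on $X[\ell]$. Decomposing under
$\dO_Z/\ell\dO_Z$, we see that $S/\fl S$ acts faithfully on $X[\fl]$. It commutes with
$\End(W_\fl)$, so it lies in $\End(V_\fl)$. Its dimension is $[L:Z]$.

(2) The Eichler condition passes from $\dB$ to $\dB\otimes_ZL$. The completion at $\fl$ of the
order $\dO\otimes_{\dO_Z}S$ is the matrix ring $\mathrm M_{md}(S_\fl)$. The map
$\SL_{md}(S_\fl)\to\SL_{md}(S/\fl S)$ is onto: lift a matrix and divide one column by the
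determinant, which is a unit congruent to $1$. Now apply Theorem~\ref{thm:approx}.
\end{proof}

\begin{prop}\label{prop:charp}
Let $H$ be defined over $K$ with all $H_\fl$ taut, and let $g\in G$. Then
\[
(X/H)_\fp\simeq(X/gH)_\fp
\]
over $k_\fp$ in each of the following cases.
\begin{enumerate}
\item[(a)] $p$ does not divide $N$.
\item[(b)] $Z=\bQ$ and $p\in\Sigma$, the subspace $H_p$ is a line as in Lemma~\ref{lem:line}, and
$X_\fp$ has positive $p$-rank.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be as in Lemma~\ref{lem:extra}. For $\fl\in\Sigma$ not dividing $p$,
Lemma~\ref{lem:large} provides $\gamma_\fl\in\SL(W_\fl\otimes S/\fl S)$ with
$\gamma_\fl H_\fl=g_\fl H_\fl$.

In case (b) we also need an element $\gamma_p$. The reduction map
$X[p](\Qb)\to X_\fp[p](\overline k_\fp)$ is surjective and $\dO$-linear. Hence it has the form
\[
W_p\otimes V_p\longrightarrow W_p\otimes\overline V
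\]
for a quotient $\overline V$ of $V_p$. The $p$-rank is positive and at most $\dim X$, so
$0<\dim\overline V<\dim V_p=\dim W_p$. Let $\xi$ span $H_p$. Its image $\bar\xi$ has rank
$\dim\overline V$. Therefore $\bar\xi$ is non-zero and lies in $W'\otimes\overline V$ for a proper
subspace $W'$ of $W_p$. Choose $\delta\in\GL(W_p)$ which is the identity on $W'$ and has
determinant $\det(g_p)^{-1}$. Then $\gamma_p=g_p\delta\in\SL(W_p)$ satisfies
$\gamma_p\bar\xi=g_p\bar\xi$.

In both cases reduction is injective on $H$ and on $gH$. So their closures in the abelian scheme
extending $X$ at $\fp$ are \'etale. Writing $\overline H$ and $\overline{gH}$ for the images in
$X_\fp$, we get
\[
(X/H)_\fp=X_\fp/\overline H,\qquad(X/gH)_\fp=X_\fp/\overline{gH}.
\]
By Lemma~\ref{lem:extra}~(2) the family $(\gamma_\fl)$ comes from a unit of
$\dO\otimes_{\dO_Z}S$. Its image under the ring homomorphism
$\dO\otimes_{\dO_Z}S\to\End(X_\fp)$ is an automorphism of $X_\fp$ over $k_\fp$ which carries
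$\overline H$ to $\overline{gH}$.
\end{proof}

\section{Construction of the examples}\label{sec:construction}

\subsection{Cyclic quotients}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
We use Section~\S\ref{sec:setup} with $m=n$, so that $\dim W_\fl=\dim V_\fl=s$. The Eichler
condition could only fail if $n=1$ and $D$ is a totally definite quaternion algebra. In that case
a polarization gives a skew-hermitian form of rank one over $D$. The identity component of its
unitary group is a torus containing the Hodge group of $C$. Then $C$ has complex multiplication,
which we have excluded.

Let $K_0$ be a number field over which $X=C^n$ and its endomorphisms are defined, and over which
the $2$-adic Galois representation of $X$ has connected Zariski closure. Let $M$ be a number field
containing $K_0$, the field $Z$, and all $s$-th roots of all units of $\dO_Z$. Choose $t$ with
$s^t\ge r$. Let $\Sigma$ consist of $t$ split primes whose residue characteristics $\ell$ are
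distinct and split completely in $M$. For $\fl\in\Sigma$ we then have $\ell\equiv1\bmod s$, and
every unit of $\dO_Z$ is an $s$-th power modulo $\fl$.

If $Z=\bQ$, we require in addition that $X$ has good reduction of positive $\ell$-rank at all
primes of $K_0$ above each $\ell\in\Sigma$. This is possible for the following reason. The trace
does not vanish identically on the connected Zariski closure above. So the primes $\fp$ of $K_0$
at which the trace of Frobenius $a_\fp$ is zero have density zero (cf.~\cite{Se1}). The prime
numbers that split completely in $M$ have positive density, hence infinitely many of them lie
below no such $\fp$. For such an $\ell$ which is large, and $\fp\mid\ell$, we have
$0<|a_\fp|\le2\dim(X)\sqrt\ell<\ell$. Thus some eigenvalue of Frobenius is an $\ell$-adic unit, and
the $\ell$-rank is positive.

Let $K=K_0(X[N])$, and choose lines $H_\fl$ as in Lemma~\ref{lem:line}. Consider the varieties
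\[
A_g=X/gH,\qquad g\in G.
\]
They lie in one genus by Proposition~\ref{prop:charzero}~(2). They are residually isomorphic by
Proposition~\ref{prop:charp}~(a). If $Z=\bQ$, then cases (a) and (b) of that proposition together
cover all primes of good reduction of any finite extension of $K$.

Suppose that $A_g\simeq A_{g'}$ over $\Qb$. By Proposition~\ref{prop:charzero}~(1) there is
$\beta\in\dO^\times$ such that $g'^{-1}\beta g$ preserves $H$. By Lemma~\ref{lem:small} its
determinant on each $W_\fl$ is an $s$-th power. The same is true for $\beta$, whose reduced norm
is a unit of $\dO_Z$. Hence $g$ and $g'$ have the same image under the surjection
\[
\det:G\longrightarrow\prod_{\fl\in\Sigma}\bF_\ell^\times/(\bF_\ell^\times)^s\simeq(\bZ/s\bZ)^t.
\]
So the $A_g$ fall into at least $s^t\ge r$ isomorphism classes over $\Qb$.
\end{proof}

\begin{ex}
Let $E=X_0(11)$. It has no complex multiplication, it is ordinary at $5$, and
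$E[5]\simeq\bZ/5\bZ\oplus\mu_5$. Let $P,Q$ be a basis of $E[5]$ over $K=\bQ(\zeta_5)$. Modulo $5$
the units $\pm1$ are squares and $2$ is not. By the argument above, the surfaces
\[
E^2/\langle(P,Q)\rangle\qquad\text{and}\qquad E^2/\langle(P,2Q)\rangle
\]
are not isomorphic over $\bC$, although their reductions are isomorphic at every prime of $K$ not
dividing $11$.
\end{ex}

\subsection{Descent to the rational numbers}
Weil restriction along an extension of degree $k$ raises the determinant invariant to the $k$-th
power, which often kills it. We avoid this by pairing an invariant of order $3$ with an extension
whose degree is a power of $2$.

\begin{proof}[Proof of Theorem~\ref{thm:overQ}]
The modular curve attached to the normalizer of a non-split Cartan subgroup of $\GL_2(\bF_7)$ is
a projective line over $\bQ$ (cf.~\cite{Ke}). Only finitely many rational $j$-invariants have
complex multiplication, and only finitely many lie in a given $\Qb$-isogeny class. Hence there
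are infinitely many elliptic curves $E$ over $\bQ$, without complex multiplication and pairwise
non-isogenous over $\Qb$, such that Galois acts on $V=E[7]$ through such a normalizer.

Fix one of them, and let $K$ be the fixed field of the kernel of $\Gal(\Qb/\bQ)\to\PGL(V)$. The
normalizer has image of order $16$ in $\PGL(V)$, so $k=[K:\bQ]$ divides $16$. The determinant
modulo squares factors through $\PGL(V)$. Thus $K$ contains $\sqrt{-7}$ and is ramified at $7$.

We use Section~\S\ref{sec:setup} with $X=E_K^3$ and $\Sigma=\{7\}$. Then $X[7]=W\otimes V$ with
$\dim W=3$, and every subspace is defined over $K$ because $\Gal(\Qb/K)$ acts by scalars. Identify
$W$ with the dual of $\mathfrak{sl}(V)$, and let $H$ be the plane of Lemma~\ref{lem:adjoint}.
Choose $g_1,g_2,g_3\in\GL(W)$ whose determinants represent the three classes of $\bF_7^\times$
modulo cubes, and set
\[
A_i=X/g_iH,\qquad B_i=\Res_{K/\bQ}A_i.
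\]
The $B_i$ have dimension $3k\le48$. They lie in one genus, by
Proposition~\ref{prop:charzero}~(2) and because $\Res_{K/\bQ}$ raises the degree of an isogeny to
the $k$-th power.

Let $p$ be a prime of good reduction of the $B_i$. The Tate modules of $B_i$ are induced from
those of $A_i$. So $p$ is unramified in $K$, and $X$ has good reduction at all $\fp\mid p$. In
particular $p\ne7$. Weil restriction along a finite \'etale map preserves abelian schemes and
commutes with base change, which gives
\[
(B_i)_p=\prod_{\fp\mid p}\Res_{k_\fp/\bF_p}(A_i)_\fp .
\]
By Proposition~\ref{prop:charp}~(a), the isomorphism class of this product does not depend on $i$.

Let $\sigma$ run through lifts to $\Gal(\Qb/\bQ)$ of the elements of $\Gal(K/\bQ)$. By
Lemma~\ref{lem:adjoint}~(2) we have $\sigma(g_iH)=g_ig_\sigma H$. Hence over $\Qb$
\[
B_i\simeq\prod_\sigma E^3/g_ig_\sigma H=E^{3k}/u_i(H^{\oplus k}),
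\qquad u_i=\bigoplus_\sigma g_ig_\sigma .
\]
Suppose that $B_i\simeq B_j$ over $\Qb$. By Proposition~\ref{prop:charzero}~(1), applied to
$E^{3k}$, there is $\beta\in\GL_{3k}(\bZ)$ such that $u_j^{-1}\beta u_i$ preserves $H^{\oplus k}$.
By Lemma~\ref{lem:small} its determinant $\pm(\det g_i/\det g_j)^k$ is a cube. Since $-1$ is a
cube and $k$ is prime to $3$, we conclude that $i=j$.

This settles the case $r\le3$. In general, carry out the construction for $t$ of the curves $E$
and take products. There are no non-zero homomorphisms over $\Qb$ between factors belonging to
different curves. So an isomorphism of products respects the factors, and we obtain $3^t$
varieties with the required properties.
\end{proof}

\section{Abelian varieties determined by their reductions}\label{sec:rigid}

In this section $A$ and $B$ are residually isomorphic over $K$, of dimension $g$. By Faltings'
theorem we can fix a $K$-isogeny
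\[
f:A\to B,
\]
and we use it to identify $V_\ell(A)$ with $V_\ell(B)$. We write $\Gamma_\ell$ for the image of
$\Gal(\Qb/K)$ in $\GL(V_\ell(A))$. By the Chebotarev density theorem, the Frobenius elements at
the primes outside any finite set are dense in $\Gamma_\ell$.

\subsection{Complex multiplication}

\begin{lem}\label{lem:lift}
For all but finitely many $\fp$ the following holds. If an element of $\Hom(A,B)\otimes\bQ$
reduces to an isomorphism $A_\fp\to B_\fp$, then it is an isomorphism $A\to B$.
\end{lem}

\begin{proof}
Let $Y=A\times B$. Discard the primes of bad reduction, and the primes above those $p$ for which
$\End(Y)\otimes\bZ_p$ is not a maximal order. The intersection of $\End(Y_\fp)$ with
$\End(Y)\otimes\bQ$ is an order containing $\End(Y)$. The two orders agree at every $\ell\ne p$,
where both consist of the elements preserving $T_\ell(Y)$. They agree at $p$ by maximality. So
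they are equal, and we apply this to the given element and its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}~(1)]
After enlarging $K$, the Zariski closure of $\Gamma_\ell$ is a torus. The elements at which its
distinct weights on $V_\ell(A)$ take distinct values form a non-empty Zariski open subset. This
subset contains the Frobenius elements of infinitely many primes $\fp$. For such a $\fp$,
Frobenius and $\Gamma_\ell$ have the same centralizer in $\End(V_\ell(A))$.
Theorem~\ref{thm:tate} gives
\[
\Hom(A_\fp,B_\fp)\otimes\bQ=\Hom(A,B)\otimes\bQ,
\]
and we conclude by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Real multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}~(2)]
Let $F=\End(A)\otimes\bQ$ and $e=\deg(f)$. Let $U$ be the set of algebraic numbers $u$ of degree
at most $2g$ such that $eu$ is integral and all conjugates of $u$ have absolute value $1$. This
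set is finite. Choose a prime $\ell\nmid2e$ which is unramified in $F$ and in $\bQ(U)$, and set
$F_\ell=F\otimes\bQ_\ell$.

The module $V_\ell(A)$ is free of rank $2$ over $F_\ell$. By a theorem of Ribet, combined with
Theorem~\ref{thm:tate}, the group $\Gamma_\ell$ contains an open subgroup of $\SL_2(F_\ell)$
(cf.~\cite{Ri}). Identify $V_\ell(A)$ with the algebra $F_\ell[t]/(t^2-\ell)$. Its elements of
norm one form a torus in $\SL_2(F_\ell)$ with $2g$ distinct weights. So $\Gamma_\ell$ contains an
element with $2g$ distinct eigenvalues which generates this algebra over $\bQ_\ell$.

By Krasner's lemma, for infinitely many $\fp$ the Frobenius $\pi$ of $A_\fp$ has $2g$ distinct
eigenvalues and satisfies $\bQ_\ell[\pi]\simeq F_\ell[t]/(t^2-\ell)$. Choose such a $\fp$ for
which $A_\fp\simeq B_\fp$ and Lemma~\ref{lem:lift} applies. By Theorem~\ref{thm:tate} the algebra
\[
L=\End(A_\fp)\otimes\bQ=\bQ[\pi]
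\]
is quadratic over $F$. It is ramified at $\ell$, so it is a field. The conjugate of $\pi$ over $F$
is $|k_\fp|/\pi$. Hence the non-trivial automorphism $x\mapsto\bar x$ of $L/F$ is complex
conjugation under every embedding into $\bC$.

Write an isomorphism $A_\fp\to B_\fp$ as $f\circ x$ with $x\in L^\times$. Then $ex$ and $x^{-1}$
are endomorphisms of $A_\fp$, hence algebraic integers. It follows that $u=x/\bar x$ lies in $U$.
The field $F(u)$ is unramified at $\ell$, so it is not $L$. Therefore $u\in F$, which forces
$u=\pm1$. If $u=-1$, then $L=F(x)$, where $x^2\in F$ is a unit at all primes above the odd prime
$\ell$. This is impossible, since $L$ is ramified at $\ell$ and $F$ is not. So $x\in F$, and
$f\circ x$ lies in $\Hom(A,B)\otimes\bQ$. It is an isomorphism by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Large Galois image}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}~(3)]
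Fix $\ell$, and consider the lattices $T=T_\ell(A)$ and $T'=T_\ell(B)$ in $V=V_\ell(A)$. The set
\[
I=\{x\in\GL(V)\ ;\ xT=T'\}
\]
is compact. So the elements of $\Gamma_\ell$ which commute with some member of $I$ form a closed
subset. By hypothesis this subset contains the Frobenius elements at all but finitely many primes.
Hence it is all of $\Gamma_\ell$.

Let $P\subseteq V$ be a line. The symplectic group is transitive on lines, so its Lie algebra
contains a nilpotent element $y$ with a single Jordan block and with kernel $P$. For large $j$ we
have $\exp(\ell^jy)\in\Gamma_\ell$. Thus some $x\in I$ commutes with $y$. Such an $x$ is a
polynomial in $y$. If $c$ is its constant term, then $x$ acts on $P$ by $c$ and $\det(x)=c^{2g}$.
In particular
\[
T'\cap P=c\,(T\cap P).
\]
The valuation of $\det(x)$ is the same for all $x\in I$. So the valuation $a_\ell$ of $c$ does not
depend on $P$, and letting $P$ vary we find $T'=\ell^{a_\ell}T$.

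For $\ell\nmid\deg(f)$ we have $a_\ell=0$. The rational multiple
$\bigl(\prod_\ell\ell^{a_\ell}\bigr)f$ therefore maps $T_\ell(A)$ onto $T_\ell(B)$ for every
$\ell$. It is an isomorphism over $K$.
\end{proof}

\subsection{Proof of the main result}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ has complex multiplication, so does every abelian variety isogenous to a power of $C$, and
(b) follows from Theorem~\ref{thm:rigid}~(1). If $C$ has no complex multiplication, then
Theorem~\ref{thm:families} with $r=2$ contradicts (b).
\end{proof}

\end{document}
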